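\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\p}{\mathbf p}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{1\!\!1}
\newcommand{\eps}{\varepsilon}

\title[Percolation on self-similar sets]{Lebesgue measure of Mandelbrot percolation on self-similar sets with arbitrary overlaps}
\author{Claude}
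\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Mandelbrot percolation on the attractor $\Lambda$ of an arbitrary finite system of contracting similarities of $\R^d$. If $\Lambda$ has positive Lebesgue measure, then the expected number of retained cylinders containing a Lebesgue typical point has an exponential growth rate $\lambda$. The random set has positive measure, almost surely on non-extinction, if $\lambda>0$, and it is null if $\lambda\le 0$. Orgov\'anyi and Simon proved this for homogeneous integer systems whose coding matrices satisfy a positivity condition. On the line, in the absence of exact overlaps, we also determine the threshold: $\lambda>0$ if and only if $\sum_i p_ir_i>1$, where $p_i$ are the retention probabilities and $r_i$ the contraction ratios.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Lebesgue measure of random subsets of self-similar sets. Let $S_0,\dots,S_{M-1}$ be contracting similarities of $\R^d$ with ratios $r_i$ and attractor $\Lambda$, and let $p_0,\dots,p_{M-1}\in(0,1)$. Starting from $\Lambda$, we iterate two operations:
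\begin{enumerate}
\item Every retained cylinder is replaced by its $M$ subcylinders.
\item The $i$-th subcylinder is kept with probability $p_i$, all choices being independent.
\end{enumerate}
We ask when the limit set has positive measure. This can only happen if $\Lambda$ has positive measure.

Orgov\'anyi and Simon \cite{OS} answered the question when the maps are homotheties with a common ratio that is the reciprocal of an integer, the translations are rational, and the $p_i$ are equal. Such a system is coded by finitely many non-negative matrices. They assumed that these matrices have no zero row or column and that some product of them is strictly positive. Using their work on multitype branching processes in random environments \cite{OS2}, they showed that the measure is positive exactly when the Lyapunov exponent of the expectation matrices is positive. Beyond finite type, the answer was known for particular families, such as the projections of homogeneous planar Mandelbrot percolation \cite{RS}.

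Our main theorem (Theorem \ref{main}) proves this criterion, including the critical case, for every self-similar system. There is no assumption on separation, arithmetic, homogeneity or rotations. The attractor may have empty interior, which can happen with positive measure even on the line \cite{JX}. In this generality there are no matrices, and the existence of the exponent is part of the statement.

The second theorem (Theorem \ref{line}) computes the threshold for every system on the line that has no exact overlaps and an attractor of positive measure. The threshold is $\sum_ip_ir_i=1$, which is the value allowed by the first moment bound. No quantitative separation is needed. The proof borrows two ideas from the recent proofs of the exact overlaps conjecture \cite{KK,OAI}: a small sumset forces branching at many scales, and blocks of very different lengths contribute independently. We do not use the dimension formula itself.

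Both theorems apply to the growth rate of the number of $\beta$-expansions, studied in \cite{FS,Kem}; see Example \ref{beta}. Sections \ref{dens} and \ref{proc} prove Theorem \ref{main}. Section \ref{noeo} and the appendix prove Theorem \ref{line}.

\section{Notation}

We write $[M]=\{0,\dots,M-1\}$, $\mathbf 1=(1,\dots,1)$, and $|E|$ for the Lebesgue measure of $E$. For a word $w=i_1\dots i_n$ over $[M]$ we put $|w|=n$, $w^-=i_1\dots i_{n-1}$ and
\[
S_w=S_{i_1}\circ\dots\circ S_{i_n},\qquad \Lambda_w=S_w(\Lambda),\qquad r_w=r_{i_1}\cdots r_{i_n},\qquad p_w=p_{i_1}\cdots p_{i_n}.
\]
An \emph{extension} of $w$ is a word $wv$, where $v$ may be empty. The \emph{type} of a word records how often each letter occurs in it. The following symbols are used throughout.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ll}
symbol & explanation & link\\ \hline
$r_*$, $p_*$ & $\min_i r_i$ and $\min_i p_i$ & \\
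$\mathcal D_n$, $Q_n(x)$ & half-open dyadic cubes of side $2^{-n}$, and the one containing $x$ & \\
$\kappa$, $K$ & constants comparing word length with scale & \eqref{kappa}\\
$\W_n$ & the words of scale $2^{-n}$ & \eqref{Wn}\\
$\Lambda_\p$ & the random attractor & Section \ref{formal}\\
$N_n(x)$, $\lambda(\p)$ & weighted number of cylinders containing $x$, and its growth rate & Definition \ref{lyap}
\end{tabular}
\end{center}

\section{Coin-tossing self-similar IFSs in $\R^d$}

\subsection{The deterministic system}
Let $\mathcal S=(S_i)_{i\in[M]}$ be a list of contracting similarities of $\R^d$, with repetitions allowed. After a change of coordinates, $\Lambda\subset(0,1)^d$ and $\operatorname{diam}\Lambda\le1$. An infinite word is a \emph{coding} of $x$ if $x\in\Lambda_w$ for all its prefixes $w$. The system has \emph{no exact overlaps} if $S_u\ne S_v$ whenever $u\neq v$. Fix an integer $\kappa$ with
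\begin{equation}\label{kappa}
\max_i r_i^{\kappa}\le \tfrac12,\qquad r_*^2>2^{-\kappa},\qquad\text{and put } K=M^\kappa .
\end{equation}
Let $\W_0=\{\emptyset\}$ and, for $n\geq1$,
\begin{equation}\label{Wn}
\W_n=\{w:\ r_w\le 2^{-n}<r_{w^-}\}.
\end{equation}
Each word of $\W_{n+1}$ extends a word of $\W_n$ by at most $\kappa$ letters.

\subsection{Formal definition of the random set}\label{formal}
Let $\p\in(0,1]^M$. Every non-empty word ending in $i$ gets the label $1$ with probability $p_i$ and the label $0$ otherwise, independently. A finite or infinite word is \emph{retained} if all its non-empty finite prefixes have label $1$. The set $\Lambda_\p$ consists of the points that have a retained coding. \emph{Non-extinction} is the event $\Lambda_\p\neq\emptyset$.

\subsection{The results}

\begin{definition}[Lyapunov exponent]\label{lyap}
Suppose that $|\Lambda|>0$. For $\p\in(0,\infty)^M$ let
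\[
N_n(x)=\sum_{|w|=n}p_w\ind_{\Lambda_w}(x).
\]
By Lemma \ref{01} below, $\limsup_n\frac1n\log N_n(x)$ equals a finite constant for almost every $x\in\Lambda$. We denote this constant by $\lambda(\p)$.
\end{definition}

\begin{theorem}\label{main}
Let $\mathcal S$ be any finite system of contracting similarities of $\R^d$ with $|\Lambda|>0$.
\begin{enumerate}
\item For every $\p\in(0,\infty)^M$ we have $\frac1n\log N_n(x)\to\lambda(\p)$ for almost every $x\in\Lambda$.
\item If $\p\in(0,1)^M$ and $\lambda(\p)>0$, then $|\Lambda_\p|>0$ almost surely on non-extinction, and non-extinction has positive probability.
\item If $\p\in(0,1)^M$ and $\lambda(\p)\le0$, then $|\Lambda_\p|=0$ almost surely.
\item We have $\lambda(\mathbf 1)>0$ if and only if $\sum_ir_i^d>1$.
\end{enumerate}
\end{theorem}

When all $p_i$ equal $p$, the critical probability is therefore $e^{-\lambda(\mathbf 1)}$. It is less than $1$ exactly when the similarity dimension exceeds $d$.

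\begin{theorem}\label{line}
Let $d=1$, and suppose that $\mathcal S$ has no exact overlaps. Let $\p\in(0,1)^M$. Then $\P(|\Lambda_\p|>0)>0$ if and only if
\[
|\Lambda|>0\qquad\text{and}\qquad\sum_i p_ir_i>1 .
\]
In particular, $\lambda(\mathbf 1)=\log\sum_ir_i$ whenever $|\Lambda|>0$.
\end{theorem}

\begin{remark}
For the systems of \cite{OS} with $|\Lambda|>0$, the number $\lambda(\mathbf 1)$ is the Lyapunov exponent of the coding matrices for the uniform measure. Indeed, the row sums of their products are the numbers $\widetilde N_n(x)\ge N_n(x)$ obtained on replacing $\Lambda$ by the union of the basic intervals. If $\widetilde N_n(y)\ge t$, then $t$ cylinders of measure $r^n|\Lambda|$ lie within $O(r^n)$ of $y$, where $r$ is the common ratio. So $N_n\ge ct$ on a fixed proportion of that neighbourhood, and a covering argument gives $|\{N_n\ge ct\}|\ge c'|\{\widetilde N_n\ge t\}|$. Thus Theorem \ref{main} contains the Lebesgue measure criterion of \cite{OS} and removes its assumptions on the matrices. We do not treat the singular ergodic measures also allowed in \cite{OS}, and we do not address the deterministic question of when $|\Lambda|>0$.
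\end{remark}

\begin{example}[Projections of the right-angled Sierpi\'nski gasket]
The maps $x/2$, $x/2+1$, $x/2+t$ generate an interval, since the gasket is connected. For irrational $t$ there are no exact overlaps, so the critical probability is exactly $2/3$. For the $45$-degree projection, the value found in \cite{OS} is about $0.6729$.
\end{example}

\begin{example}[$\beta$-expansions]\label{beta}
Let $1<\beta<2$, $S_i(x)=(x+i)/\beta$ for $i=0,1$, and $\p=\mathbf 1$. Then $N_n(x)$ counts the prefixes of length $n$ of the $\beta$-expansions of $x$. For Pisot $\beta$, Feng and Sidorov \cite{FS} showed that the almost everywhere growth rate exists and is less than $\log(2/\beta)$. Kempton \cite{Kem} related the growth to the absolute continuity of Bernoulli convolutions and gave a positive lower bound for every $\beta$. By Theorem \ref{main} the rate exists for every $\beta$. By Theorem \ref{line} it equals $\log(2/\beta)$ unless $\beta$ is a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$.
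\end{example}

\section{Density of cylinders}\label{dens}

From now on $|\Lambda|>0$, and $y_0\in\Lambda$ is a fixed Lebesgue density point of $\Lambda$. The first lemma is a standard argument.

\begin{lemma}\label{01}
If $E\subset\Lambda$ is measurable, $|E|>0$ and $S_i(E)\subset E$ for all $i$, then $|\Lambda\setminus E|=0$.
\end{lemma}

\begin{proof}
If $x\in\Lambda_w$, then the closed ball $B(x,r_w)$ contains $S_w(E)\subset E$, which has measure $r_w^d|E|$. Hence no point of $\Lambda$ is a density point of $\Lambda\setminus E$.
\end{proof}

We have $N_{n+1}(S_ix)\ge p_iN_n(x)$, and $p_*^n\le N_n\le(\sum_i p_i)^n$ on $\Lambda$. So the lemma justifies Definition \ref{lyap}.

We call a word $u$ \emph{$\eps$-dense} in a cube $Q$ if $|Q\setminus\Lambda_u|\le\eps|Q|$. The next lemma takes the place of the positivity assumption in \cite{OS}. It says that if many cylinders meet a small cube, then usually a fixed proportion of that number almost fill it.

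\begin{lemma}\label{rich}
For every $\eps\in(0,1)$ there are an integer $L=L(\eps)\geq3$ and $c=c(\eps)>0$ with the following property. Let $Q$ be a cube of side $s$, let $\theta$ be a finite measure on the words with $r_w\ge r_*s$, and let $t>0$. Cut $Q$ into $2^{dL}$ congruent cubes. Then all but a proportion $\eps$ of these cubes $Q'$ satisfy: if $\theta\{w:\Lambda_w\cap Q'\ne\emptyset\}\ge t$, then
\[
\theta\{w:\ \text{some extension $u$ of $w$ with $2^{-L}s\le r_u\le s$ is $\eps$-dense in $Q'$}\}\ge ct .
\]
\end{lemma}

\begin{proof}
Choose $h\geq3$ so that $2^{3-h}\le r_*$ and every cube containing $y_0$ of side at most $2^{3-h}/r_*$, in any orientation, has at most a proportion $\eps^2/4$ outside $\Lambda$. Put $c=2^{-dh-1}$ and $L=Jh$, where $(1-2^{-dh})^J\le\eps/2$.

Subdivide $Q$ dyadically. Call a subcube $P$ of generation at most $L$ \emph{rich} if words of total mass at least $2ct$ have an extension $u$ with $2^{-L}s\le r_u\le s$ that is $\eps^2/4$-dense in $P$. Let $X$ be the union of the cubes $Q'$ that satisfy the hypothesis of the implication and lie in no rich cube.

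We claim that every cube $P$ of generation $j\le L-h$ contains a cube of generation $j+h$ disjoint from $X$. Take a cube $P'\subset P$ of generation $j+2$ that does not touch the boundary of $P$. If $P'$ misses $X$, we are done. Otherwise words of mass at least $t$ have cylinders meeting $P'$. Each has an extension $u$ with $r_*2^{-j-3}s\le r_u\le2^{-j-3}s$ and $\Lambda_u\cap P'\neq\emptyset$, so that $\Lambda_u\subset P$. One of the $2^{dh}$ cubes of generation $j+h$ in $P$ contains $S_u(y_0)$ for words of mass at least $2ct$. This cube is rich, which proves the claim. It follows that $|X|\le\frac\eps2|Q|$.

Now let $P$ be a maximal rich cube. Each of its words $u$ is $\eps$-dense in all but a proportion $\eps/4$ of the cubes $Q'\subset P$. By Markov's inequality, at least half of the mass is $\eps$-dense in all but a proportion $\eps/2$ of them.
\end{proof}

\begin{lemma}\label{late}
There is a summable sequence $(\beta_\ell)_{\ell\ge0}$ such that for all $n$ and $w\in\W_n$,
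\[
\big|\{x:\ \Lambda_w\cap Q_{n+\ell}(x)\ne\emptyset,\ \ \Lambda_w\cap Q_{n+\ell+1}(x)=\emptyset\}\big|\le\beta_\ell2^{-nd}.
\]
\end{lemma}

\begin{proof}
The set is a union of cubes of $\mathcal D_{n+\ell+1}$. On the concentric cubes of half the side, the distance to $\Lambda_w$ lies between $2^{-n-\ell-3}$ and $\sqrt d\,2^{-n-\ell}$. So we can take
\[
\beta_\ell=2^d\,\big|\{y:\ 2^{-\ell-3}\le\operatorname{dist}(y,\Lambda)\le\sqrt d\,2^{-\ell}/r_*\}\big| .
\]
These shells lie in a bounded set and have bounded overlap.
\end{proof}

\section{The branching process of a point}\label{proc}

Let $\p\in(0,1]^M$, and let $x$ be uniform in $[0,1)^d$ and independent of the labels. Let $\F_n$ be generated by $Q_n(x)$ and the labels of the prefixes of the words in $\W_n$. For $H\ge n$ put
\[
Z(n,H)=\#\{w\in\W_n\text{ retained}:\ \Lambda_w\cap Q_H(x)\ne\emptyset\},\qquad Z_n=Z(n,n).
\]
As $H\to\infty$, this decreases to the number $Z(n,\infty)$ of retained $w\in\W_n$ with $x\in\Lambda_w$. We have $Z(n+1,H)\le KZ(n,H)$ for $H>n$, so $Z_{n+1}\le KZ_n$. By K\H{o}nig's lemma, $x\in\Lambda_\p$ if and only if $Z_n\ge1$ for all $n$. For $A\subset\Lambda$, let $Z_n^A$ be the number of retained $w\in\W_n$ with $x\in S_w(A)$.

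\begin{lemma}\label{tight}
For every $\eps\in(0,1)$ there are $L\in\N$, $\delta>0$ and events $C_n\in\F_{n+L}$ such that:
\begin{enumerate}
\item If $Z_{n+L}\ge1$, then at most $\eps(n+L)$ of the events $C_0,\dots,C_n$ occur.
\item If $A\subset\Lambda$ and $|\Lambda\setminus A|\le\eps\delta$, then $\P(C_n^c\cap\{Z_n^A<\delta Z_n\}\mid\F_n)\le4\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $L$ and $c$ from Lemma \ref{rich}. Put $C_n=\{Z(n,n+L)<K^{-L/\eps}Z_n\}$ and $\delta=cK^{-L/\eps}/4$.

We have $Z_{m+L}\le K^LZ(m,m+L)$. Suppose that $C_m$ occurs for $j$ values $m\le n$ in one residue class modulo $L$. Then $1\le Z_{n+L}\le K^{n+L-jL/\eps}$, so $j\le\eps(n+L)/L$. Summing over the classes gives (1).

For (2), assume $Z_n\geq1$. Apply Lemma \ref{rich} to $Q_n(x)$, the counting measure on the words counted by $Z_n$, and $t=K^{-L/\eps}Z_n$. Except with conditional probability $\eps$, on $C_n^c$ at least $4\delta Z_n$ of these words are $\eps$-dense in $Q_{n+L}(x)$. Except with further probability $2\eps$, at least half of them contain $x$, so $Z(n,\infty)\ge2\delta Z_n$. Finally, $\E[Z(n,\infty)-Z_n^A\mid\F_n]\le\eps\delta Z_n$, and Markov's inequality completes the proof.
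\end{proof}

\subsection{Survival}
The event $x\in\Lambda_w$ is not decided at any finite scale, and Lemma \ref{late} gives summability without a rate. The following law of large numbers needs no more than that.

\begin{lemma}\label{lln}
For $n\ge0$ and $\ell\ge\ell_0\geq1$, let $\xi_{n,\ell}\in[0,1]$ be $\F_{n+\ell}$-measurable and non-decreasing in $\ell$. Suppose that
\[
\E[\xi_{n,\ell}\mid\F_n]\le\eps,\qquad \E[\xi_{n,\ell+1}-\xi_{n,\ell}\mid\F_n]\le b_\ell,\qquad\sum_\ell b_\ell<\infty .
\]
Then for $T\ge\ell_0$ we have $\P\big(\sum_{T\le n<2T}\xi_{n,6T}>2\eps T\mid\F_T\big)\le\eta(T)$, where $\eta$ is deterministic and $\sum_{j\ge0}\eta(2^jT)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Put $\ell_i=2^i\ell_0$, $D_{n,0}=\xi_{n,\ell_0}$ and $D_{n,i}=\xi_{n,\ell_i}-\xi_{n,\ell_{i-1}}$. Then $0\le D_{n,i}\le1$ and $\E[D_{n,i}\mid\F_n]\le\alpha_i$ for a summable sequence $(\alpha_i)$. Let
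\[
U_i=\sum_{T\le n<2T}\big(D_{n,i}-\E[D_{n,i}\mid\F_n]\big).
\]
Terms whose indices differ by at least $\ell_i$ are orthogonal, so $\E[U_i^2\mid\F_T]\le2\ell_iT\alpha_i$. The sum in the statement is at most $\eps T+\sum_{\ell_i\le12T}U_i$. By the Cauchy--Schwarz inequality, $(\sum U_i)^2\le(\sum\ell_i^{1/2})(\sum\ell_i^{-1/2}U_i^2)$. Hence we can take
\[
\eta(T)=C\eps^{-2}\sum_{\ell_i\le12T}\alpha_i(\ell_i/T)^{1/2}.
\]
Then $\sum_j\eta(2^jT)\le C'\eps^{-2}\sum_i\alpha_i\min\{1,(\ell_i/T)^{1/2}\}$, which tends to $0$.
\end{proof}

\begin{proposition}\label{surv}
If $\lambda=\lambda(\p)>0$, then $\P(y\in\Lambda_\p)>0$ for almost every $y\in\Lambda$.
\end{proposition}

\begin{proof}
Put $\gamma=\lambda/(4\kappa)$ and $q=p_*^\kappa/2$. Fix $\eps>0$ with $100\eps(\gamma+\log(1/q))\le\gamma$, and take $L,\delta,C_n$ from Lemma \ref{tight}.

\emph{Step 1: from word length to scale.} Let $w\in\W_n$, $|v|=k\geq1$ and $y\in\Lambda_v$. Let $j$ be the least integer with $2^{-n-j}<r_{wv}$. By \eqref{kappa} we have $k/\kappa\le j\le\kappa k$. Following a coding of $y$, we can extend $wv$ by at most $\kappa$ letters to a word of $\W_{n+j}$. Therefore
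\begin{equation}\label{conv}
\sum_{k/\kappa\le j\le\kappa k}e^{-2\gamma j}\sum_{v:\,wv\in\W_{n+j}}p_v\ind_{\Lambda_v}(y)\ \ge\ p_*^\kappa e^{-\lambda k/2}N_k(y).
\end{equation}
For almost every $y\in\Lambda$, the right-hand side is unbounded in $k$.

\emph{Step 2: most times are growth times.} Choose $j_0$ with $\sum_{j\ge j_0}e^{-\gamma j}\le1/2$. Then choose $j_1\ge L$ and $A\subset\Lambda$ with $|\Lambda\setminus A|\le\eps\delta$ so that, for each $y\in A$, the right-hand side of \eqref{conv} is at least $2/\delta$ for some $k\in[\kappa j_0,j_1/\kappa]$. Put
\[
V(n,H)=\sum_{j=j_0}^{j_1}e^{-2\gamma j}Z(n+j,H).
\]
Given $\F_n$ and $x$, the variable $V(n,\infty)$ is a sum of at most $Z_n$ independent, uniformly bounded terms, and its mean is at least $2Z_n^A/\delta$. By Chebyshev's inequality there is $z_0\geq1$ such that $V(n,\infty)\ge Z_n$ with conditional probability at least $1-\eps$ whenever $Z_n\ge z_0$ and $Z_n^A\ge\delta Z_n$. For $\ell\ge j_1$ let
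\[
\xi_{n,\ell}=\ind_{C_n^c\cap\{Z_n\ge z_0\}}\big(1-V(n,n+\ell)/Z_n\big)^+ .
\]
Lemma \ref{tight} gives $\E[\xi_{n,\ell}\mid\F_n]\le5\eps$. Lemma \ref{late} gives $\E[\xi_{n,\ell+1}-\xi_{n,\ell}\mid\F_n]\le\sum_{j=j_0}^{j_1}K^j\beta_{\ell-j}$. By Lemma \ref{lln}, except with probability $\eta(T)$ given $\F_T$,
\begin{equation}\label{few}
\#\{n\in[T,2T):\ \xi_{n,6T}>1/2\}\le20\eps T .
\end{equation}
If $C_n$ fails, $Z_n\ge z_0$ and $\xi_{n,6T}\le1/2$, then $V(n,6T)\ge Z_n/2$. In that case
\begin{equation}\label{growth}
Z(n+j,6T)\ge e^{\gamma j}Z_n\quad\text{for some } j\in[j_0,j_1].
\end{equation}

Given $\F_n$ and $x$, the variable $Z(n+1,H)$ dominates a binomial variable with parameters $Z(n,H)$ and $2q$. So, except with probability $O(Te^{-\gamma T/4})$ given $\F_T$, for all $T\le n<3T$ and $H\in\{3T,6T\}$,
\begin{equation}\label{onestep}
Z(n,H)\ge e^{\gamma T/4}\ \Longrightarrow\ Z(n+1,H)\ge qZ(n,H).
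\end{equation}

\emph{Step 3: doubling the time.} Let $I_T=\{Z(T,3T)\ge e^{\gamma T/2}\}$. We claim that for large $T$, the event $I_T$ together with \eqref{few} and \eqref{onestep} implies $I_{2T}$. We use a walk in the style of Katznelson and Weiss \cite{KW}. Start at $(n,H)=(T,3T)$. If $n\le2T-j_1$ and \eqref{growth} holds, jump to $(n+j,6T)$. Otherwise make a unit move to $(n+1,H)$. Stop when $n=2T$. Since $Z_n\ge Z(n,H)$, a jump multiplies $Z(n,H)$ by at least $e^{\gamma j}$.

As long as at most $24\eps T$ unit moves have been made, \eqref{onestep} gives
\[
Z(n,H)\ge e^{\gamma T/2}q^{24\eps T}\ge e^{0.26\gamma T}.
\]
Hence $Z_n\ge z_0$, and $Z_{n+L}\ge1$ by \eqref{onestep} again. Every unit move so far, including a possible one from $n$, therefore starts at a time $m$ for which $C_m$ holds, or $\xi_{m,6T}>1/2$, or $m>2T-j_1$. There are at most $3\eps T+20\eps T+\eps T$ such times $m\le n$. By induction the number of unit moves never exceeds $24\eps T$. In particular the walk jumps at least once, and
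\[
Z(2T,6T)\ge e^{\gamma T/2}\,q^{24\eps T}\,e^{\gamma(1-24\eps)T}\ge e^{\gamma T}.
\]

\emph{Step 4: the start.} By \eqref{conv} with $w=\emptyset$, there are arbitrarily large $T$ for which some point lies in the cylinders of at least $e^{\gamma T}$ words of $\W_T$. These cylinders lie in $3^d$ cubes of $\mathcal D_T$. In one such cube $Q$, the average proportion of them containing a point is at least $c_1=3^{-d}r_*^d|\Lambda|$. The event that $Q_T(x)=Q$ and all words of $\W_T$ are retained has positive probability. On it, $\P(I_T\mid\F_T)\ge c_1/2$ if $T$ is large.

For large $T$, the conditional probability that \eqref{few} or \eqref{onestep} fails for one of $T,2T,4T,\dots$ is less than $c_1/2$. So $\P(x\in\Lambda_\p)>0$. Since $\P(S_iy\in\Lambda_\p)\ge p_i\P(y\in\Lambda_\p)$, Lemma \ref{01} finishes the proof.
\end{proof}

\subsection{Extinction}

\begin{proposition}\label{ext}
If $x$ has infinitely many retained codings with probability $\pi>0$, then $\lambda(\p)>0$.
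\end{proposition}

\begin{proof}
Let $Y_n$ be the number of words of $\W_n$ that are prefixes of retained codings of $x$. Then $Y_n\le Z_n$, and $Y_n$ is non-decreasing. Apply Lemma \ref{tight} with $\eps=\pi/10$.

By Lemma \ref{01}, almost every $y\in\Lambda$ has infinitely many retained codings with positive probability. So we can choose first $\eta>0$, and then $k$ and $A\subset\Lambda$ with $|\Lambda\setminus A|\le\eps\delta$, with the following property. For each $y\in A$, with probability at least $\eta$, the retained codings of $y$ have at least $4/(\eta\delta)$ different prefixes of length $k$.

Let $G_n=\{Z_n\ge1,\ Z_n^A\ge\delta Z_n\}$ and $j=\kappa k$. Condition on $\F_n$ and $x$, and suppose that $G_n$ holds. With probability at least $\eta/2$, the event just described occurs in the subtrees of at least a proportion $\eta/2$ of the words counted by $Z_n^A$. Then $Y_{n+j}\ge2Z_n\ge2\max\{Y_n,1\}$. By Lemma \ref{tight}, for large $T$,
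\[
\sum_{n<T}\P(G_n)\ge\pi T-\eps(T+L)-4\eps T\ge\pi T/3 .
\]
Monotonicity now gives
\[
j\,\E\log^+Y_{T+j}\ge\sum_{n<T}\E\big[\log^+Y_{n+j}-\log^+Y_n\big]\ge\frac{\eta\pi\log2}{6}\,T .
\]
On the other hand, $\E[Y_T\mid x]\le\sum_{n\le\kappa T}N_n(x)$. If $\lambda(\p)\le0$, dominated convergence gives
\begin{equation}\label{subexp}
\int\log\Big(1+\sum_{n\le\kappa T}N_n(y)\Big)\,dy=o(T).
\end{equation}
Jensen's inequality would then give $\E\log^+Y_T=o(T)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Let $t>0$. The weights $e^{t-\lambda(\p)}p_i$ have exponent $t$. Repeating each map several times and sharing its weight among the copies does not change the weighted counts, and makes all weights smaller than $1$. For the resulting percolation, $e^{n(t-\lambda(\p))}N_n(y)$ is the expected number of retained cylinders of length $n$ containing $y$. By Proposition \ref{surv} it is bounded away from $0$ for almost every $y\in\Lambda$. Let $t\to0$.

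(2) Proposition \ref{surv} gives $\E|\Lambda_\p|>0$. The set $\Lambda_\p$ is null exactly when the sets of all retained first-level subtrees are null. So $\P(|\Lambda_\p|=0)$ is a fixed point of the offspring generating function. As it is less than $1$, it equals the extinction probability.

(3) By Proposition \ref{ext}, it suffices to show that $Y_n\to\infty$ almost surely on $\{x\in\Lambda_\p\}$. Given $x$ and $\F_n$, the variable $Y_n$ is a sum of independent indicators with means at most $1-\prod_i(1-p_i)<1$. Also $\{Y_n=0\}=\{x\notin\Lambda_\p\}$. By L\'evy's zero-one law, $\P(Y_n=0\mid x,\F_n)\to0$ on $\{x\in\Lambda_\p\}$. So the conditional mean of $Y_n$ tends to infinity there, and $\P(Y_n\le b\mid x,\F_n)\to0$ for every $b$. L\'evy's law, applied to $\{\sup_nY_n\le b\}$, gives the assertion.

(4) Since $\int N_n=|\Lambda|(\sum_ip_ir_i^d)^n$, Markov's inequality gives
\begin{equation}\label{first}
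\lambda(\p)\le\log\sum_ip_ir_i^d .
\end{equation}
Conversely, if $\sum_ir_i^d>1$, then $|\Lambda_i\cap\Lambda_j|>0$ for some $i\ne j$. Let $E_b$ be the set of points with at least $b$ codings. If $E_b$ has full measure in $\Lambda$, then $S_i(E_b)\cap S_j(E_b)\subset E_{2b}$ has positive measure, so $E_{2b}$ has full measure by Lemma \ref{01}. Thus Proposition \ref{ext} applies with $\p=\mathbf 1$.
\end{proof}

\section{Systems on the line without exact overlaps}\label{noeo}

\subsection{Setup}
The conditions of Theorem \ref{line} are necessary by \eqref{first} and Theorem \ref{main}. Suppose that they hold but $\lambda(\p)\le0$. We have $|\lambda(\p)-\lambda(\p')|\le\max_i|\log(p_i/p_i')|$ and $\lambda(\mathbf 1)>0$. Moving $\p$ towards $\mathbf 1$, we may therefore assume throughout this section that
\[
\p\in(0,1)^M,\qquad\lambda(\p)=0,\qquad g:=\frac1{2\kappa}\log\sum_ip_ir_i>0 .
\]
We will derive a contradiction.

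The idea is as follows. A typical point is covered by exponentially many cylinders of total weight about $1$. Their positions are distinct, although they may differ only at extremely fine scales. We store these differences. When many of them belong to the same scale, their sum is almost Gaussian, and averaging over it lets the weight grow at the first moment rate for a while. Doing this at a positive proportion of the scales makes the exponent positive.

Put $N_n^*(y)=\sum_{v\in\W_n}p_v\ind_{\Lambda_v}(y)$. For small $t>0$ we have $e^{t\kappa n}N_n^*(y)\ge\P(y\in\Lambda_{e^t\p})$. So Proposition \ref{surv} gives
\begin{equation}\label{star}
\liminf_n\tfrac1n\log N_n^*(y)\ge0\quad\text{for almost every } y\in\Lambda .
\end{equation}

It is convenient to use weights that increase along words. Fix $\vartheta>0$ with $a_i:=p_ir_i^{-\vartheta}\ge1$ for all $i$, and put $a_v=p_vr_v^{-\vartheta}$ and $\lambda_0=\vartheta\log2$. For a final time $T$, let
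\[
\Gamma(w,x)=\sum_{v:\ r_{wv}\ge2^{-T}}a_v\ind_{\Lambda_{wv}}(x).
\]
For every prefix-free set of words $\mathcal V$,
\begin{equation}\label{Gamma}
\sum_{v\in\mathcal V}a_v\Gamma(wv,x)\le\Gamma(w,x),\qquad\text{and}\qquad\Gamma(\emptyset,x)\le e^{\lambda_0T}\sum_{n\le\kappa T}N_n(x).
\end{equation}

\subsection{Trees and clusters}
Let $C_0$ be the absolute constant of Fact \ref{BLMN}.

\begin{definition}[Tree]
A singleton in $\R$ is a \emph{tree} with \emph{signature} $\emptyset$. Let $R\subset\Z$ be finite with least element $s$. A tree with signature $R$ is a union of two trees $X_0,X_1$ with signature $R\setminus\{s\}$ such that
\[
C_0^{-1}2^{-s}\le|x_0-x_1|\le2^{-s}\quad\text{for all }x_0\in X_0,\ x_1\in X_1 .
\]
A set of words $v$ of one type is a tree if the points $S_v(0)$ form one.
\end{definition}

Words of one type have the same linear part, so their points $S_v(0)$ are distinct. This is our only use of the absence of exact overlaps. If $R'\subset R$, then a tree with signature $R$ can be partitioned into trees with signature $R'$. To see this, partition the two halves by induction, and pair up their pieces if $\min R\in R'$.

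The next proposition is proved in the appendix.

\begin{proposition}\label{trees}
For every $\alpha>0$ there is $\eta>0$ such that, for large $B$, every set of at least $e^{\alpha B}$ words of one type and of length at most $\kappa B$ contains a tree whose signature has at least $2\eta B$ elements.
\end{proposition}

\begin{lemma}\label{cluster}
There is $\eta\in(0,1/2)$, depending only on $\mathcal S$ and $\p$, such that the following holds for every small $\eps$, every $L'\in\N$ and all large $B$. There is a family $\mathcal P\subset\mathcal D_{B-L'}$ covering $\Lambda$ up to measure $\eps$, and for each $P\in\mathcal P$ a set $\mathcal A_P$ of words of one type, such that:
\begin{enumerate}
\item Every $v\in\mathcal A_P$ is $\eps$-dense in $P$ and has $r_v\ge|P|$.
\item $\sum_{v\in\mathcal A_P}a_v\ge e^{(\lambda_0-\eps)B}$.
\item $\mathcal A_P$ is partitioned into trees whose signatures satisfy $\eta B\le\#R\le B$ and $\min R>B+L'$.
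\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=L(\eps/2)$ and $n=B-L'-L$. Apply Lemma \ref{rich} in every interval of $\mathcal D_n$ in $[0,1)$, with the masses $p_w$ on $\W_n$ and $t=e^{-\eps B/2}$. By \eqref{star}, its conclusion holds for intervals $P$ covering $\Lambda$ up to measure $\eps$.

For each such $P$ we obtain distinct words $v$, $\eps$-dense in $P$, with $|P|\le r_v\le2^L|P|$ and $\sum p_v\ge cp_*^{\kappa L}t$. Their lengths lie between $B/(2\kappa)$ and $\kappa B$, so they have polynomially many types. Keep one type with $\sum p_v\ge e^{-2\eps B/3}$. Since $\max_ip_i<1$, for small $\eps$ this type has at least $2e^{\alpha B}$ words, where $\alpha>0$ depends only on $\mathcal S$ and $\p$.

Use Proposition \ref{trees} to extract disjoint trees until they contain at least half of these words, and let $\mathcal A_P$ be their union. Then (1) and (2) hold. The points $S_v(0)$ lie in an interval of length $2^{L+2}|P|$, so the number of elements of a signature that are at most $B+L'$ is bounded independently of $B$. Partitioning the trees further gives (3).
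\end{proof}

\subsection{Clouds and records}
Fix $\zeta\in(0,1/10)$ so small that
\begin{equation}\label{zeta}
\zeta\le g/4,\qquad(1-8\zeta)(\lambda_0+g/2)\ge\lambda_0+g/3 .
\end{equation}
Let $\ell\ge(6\log3)/g$ be a large even integer, to be fixed in Lemma \ref{steer}. Put $m=\lfloor\zeta2^\ell\rfloor$ and $C_1=3C_0/r_*$.

\begin{definition}[Cloud]
For $s\in\ell\N$ let $0\le m(s)\le m$ be integers, finitely many of them non-zero. A \emph{cloud} $F$ with these multiplicities is a family of words $w_\tau$ with a common linear part, indexed by all $0$--$1$ arrays $\tau=(\tau_{s,i})_{s\in\ell\N,\,1\le i\le m(s)}$, such that
\[
S_{w_\tau}(0)=z+\sum_{s,i}\tau_{s,i}\Delta_{s,i}(\tau),\qquad C_1^{-1}2^{-s}\le|\Delta_{s,i}(\tau)|\le2^{-s}.
\]
Here $z$ is a constant and $\Delta_{s,i}$ depends only on the coordinates $\tau_{s',i'}$ with $s'<s$. We call $s$ the \emph{scale} of the coordinate $\tau_{s,i}$.
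\end{definition}

To \emph{cut $F$ at $h$}, we choose $w\in F$ uniformly at random and keep the words that agree with $w$ in all coordinates of scale at most $h$. The result is a cloud $F^\circ$. Its cylinders are translates of $\Lambda_w$ by at most $2m2^{-s}$, where $s$ is the least multiple of $\ell$ exceeding $h$. We write $\Gamma(F,x)$ for the average of $\Gamma(w,x)$ over $F$.

Let $x$ be uniform in a dyadic interval. We will build a random process whose decisions up to time $n$ use only $Q_n(x)$ and independent auxiliary randomness. Thus, given the past at time $n$, the point $x$ is uniform in $Q_n(x)$. The \emph{error} of a cloud is the martingale
\[
e_n(F)=\frac1{\#F}\sum_{w\in F}\frac{|Q_n(x)\setminus\Lambda_w|}{|Q_n(x)|}.
\]

A \emph{record} born at time $n$ is a cloud $F$ whose words satisfy $r_w\ge2^{-n}$, together with a weight $W\ge1$. It is \emph{discarded} at the first time $n'\ge n$ with $e_{n'}(F)>\zeta$, and it is \emph{permanent} if there is no such time. By Doob's inequality, given the past at its birth,
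\begin{equation}\label{doob}
\P(\text{the record is not permanent})\le e_n(F)/\zeta .
\end{equation}
The \emph{current} record is the most recent one that has not been discarded. The initial record is $\{\emptyset\}$ with weight $1$.

A \emph{step} runs from a time $n$ to a time $n'$. It takes the current record $(F,W)$, if there is one, and creates at most one record $(F',W')$, born at $n'$, with $W'\ge W$. We call $\log(W'/W)$ the \emph{gain} of the new record. Setting $W'=0$ when no record is created, we call the step \emph{fair} if
\[
\E[W'\Gamma(F',x)\mid x,\text{ the past at time }n]\le2W\Gamma(F,x).
\]

\begin{lemma}\label{budget}
Suppose that $\nu$ fair steps are made one after another before time $T$, according to a timetable independent of $x$ and of the randomness within the steps. Then the expected sum of the gains of the permanent records is at most $\lambda_0T+(\log3)\,\E\nu+o(T)$.
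\end{lemma}

\begin{proof}
Let $\Sigma$ be the sum of $W\Gamma(F,x)$ over all records. Fairness gives $\E[\Sigma\mid x,\text{timetable}]\le3^\nu\Gamma(\emptyset,x)$. Every record born after a permanent record descends from it. As gains are non-negative, the sum in question is at most $\log W$, where $(F,W)$ is the last permanent record. By martingale convergence, almost surely at least a proportion $1-\zeta$ of the cylinders of $F$ contain $x$. Hence $W\le2\Sigma$. In all cases the sum is at most $\log(1+2\Sigma)$. Now use Jensen's inequality, \eqref{Gamma} and \eqref{subexp}.
\end{proof}

\subsection{The steps}
The first step spends the coordinates of one scale and gains more than $\lambda_0$ per unit of time.

\begin{lemma}[Averaging step]\label{steer}
If $\ell$ is large, then for every $s\in\ell\N$ there is a fair step from $s-\ell$ to $s$ that keeps all coordinates of scale greater than $s$ and has the following property. Whenever the current cloud has $m(s)=m$, the step creates, with conditional probability at least $1-7\zeta$, a permanent record of gain at least $(\lambda_0+g/2)\ell$.
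\end{lemma}

\begin{proof}
If $m(s)<m$, do nothing. Otherwise put $n=s-\ell$ and cut $F$ at $n$, obtaining $w$ and $F^\circ$. The numbers $\Delta_{s,i}$ are now fixed. There is a translate $\bar S$ of $S_w$, by at most $2\zeta2^{-n}$, such that the maps of $F^\circ$ are
\[
\bar S+\sum_{i\le m}(\tau_{s,i}-\tfrac12)\Delta_{s,i}
\]
up to translations of size at most $2^{-s}$. For uniform $\tau$, the sum has standard deviation $\sigma$ with $\sqrt m\,2^{-s}/(2C_1)\le\sigma\le\sqrt m\,2^{-s}/2$. By the Berry--Esseen theorem, its distribution function is within $2^{-s}/\sigma$ of that of the centred normal law with variance $\sigma^2$. So, for large $\ell$ and every $|z|\le\sigma$,
\begin{equation}\label{BE}
\text{the sum lies within $10\cdot2^{-s}$ of $z$ with probability at least } m^{-1/2}.
\end{equation}

Let $L_0=L(\zeta)$, and let $L_1$ be a large constant independent of $\ell$. Put $h=\ell/2+L_1$ and $h'=\ell/2-2L_1$. We look for a word $v_0$ with $2^{-n-L_0}\le r_{wv_0}\le2^{-n}$ such that the set
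\[
\mathcal V_1=\{v_1\in\W_h:\ \bar S(\Lambda_{v_0v_1})\cap Q_s(x)\ne\emptyset\}
\]
satisfies $\sum_{\mathcal V_1}p_{v_1}\ge e^{-\zeta\ell}$. If there is none, no record is created.

Such a word exists with probability at least $1-6\zeta$. First, $x\in\bar S(\Lambda)$ except with probability $e_n(F)+2\zeta\le3\zeta$. Next, apply Lemma \ref{rich} to the single word $w$ and a translate of $Q_n(x)$. It gives at most $2^{L_0}$ words $v_0$ of the required size whose sets $\bar S(\Lambda_{v_0})$ cover $x$ except with further probability $2\zeta$. Finally, by \eqref{star}, the set of $y\in\Lambda$ with $N_h^*(y)<e^{-\zeta\ell}$ has measure at most $2^{-L_0}\zeta$ for large $\ell$.

Take the first suitable $v_0$ in some fixed order. Consider the prefix-free family of words $v=v_0v_1v_2$ with $v_1\in\mathcal V_1$ and $v_2\in\W_{h'}$. Call a pair $((\tau_{s,i})_i,v)$ \emph{admissible} if
\[
\bar SS_v(y_0)+\sum_i(\tau_{s,i}-\tfrac12)\Delta_{s,i}
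\]
is within $10\cdot2^{-s}$ of the midpoint of $Q_s(x)$. Give it the mass $2^{-m}a_v$, and let $\Omega$ be the total mass of the admissible pairs. Choose one with probability proportional to its mass. To form $F'$, fix the coordinates of scale $s$ in $F^\circ$ accordingly and append $v$ to every word. Put $W'=W\Omega$. The step is fair by \eqref{Gamma}.

The new words have ratio at least $r_*^22^{L_1-L_0}2^{-s}$, and they map $y_0$ to within $11\cdot2^{-s}$ of $Q_s(x)$. For large $L_1$ they are therefore $\zeta^2$-dense in $Q_s(x)$. By \eqref{doob}, the record is permanent except with probability $\zeta$.

It remains to estimate $\Omega$. The point $\bar SS_v(y_0)$ is within $2^{-n-h}+2^{-s}$ of the midpoint, and this is at most $\sigma$ when $L_1$ and $\ell$ are large. The words of $\W_{h'}$ have length at least $h'/\kappa$, so $\sum_{\W_{h'}}p_{v_2}\ge2^{h'}\sum_{\W_{h'}}p_{v_2}r_{v_2}\ge2^{h'}e^{2gh'}$. By \eqref{BE},
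\[
\Omega\ge m^{-1/2}\sum_va_v\ge2^{-\ell/2}\,e^{\lambda_0(\ell-L_1)}\,e^{-\zeta\ell}\,2^{h'}e^{2gh'}=e^{(\lambda_0+g-\zeta)\ell-O(L_1)} .
\]
For large $\ell$ this gives the stated gain.
\end{proof}

Now $\zeta$, $\ell$ and $m$ are fixed. Constants in $O(\cdot)$ may depend on them, but not on $\eps$ or $B$. The next construction gains almost $\lambda_0$ per unit of time and stores new coordinates.

\begin{lemma}[Block]\label{block}
There is $c_*>0$, depending only on $\mathcal S$ and $\p$, with the following property. For every small $\eps$ there are integers $D$ and $L'\ge\ell$ such that for all large $B$ there is a finitely supported law $\mathbf q_B$ on sets $R\subset\Z\cap(B+L',\infty)$ with
\[
\#R\le B,\qquad\E\#R\ge c_*B .
\]
Moreover, any time interval $[n-D,n+B]$ can be filled with at most $D$ fair steps, called a \emph{block}, so that the following hold given the past.
\begin{enumerate}
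\item Except with probability $O(\eps)$, either all records get discarded or the last step creates a permanent record of gain at least $(\lambda_0-\eps)B$.
\item The block produces a \emph{mark} $R$ with law $\mathbf q_B$. If the last step creates a record, then it raises $m(s)$ to $\min\{m(s)+1,m\}$ for every $s\in(n+R)\cap\ell\N$.
\item No step removes a coordinate of scale greater than $n+B+L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=L(\eps)$. Choose $J$ with $2^{-J}\le\eps$, put $D=JL$, and choose $L'\ge\ell$ with $2m2^{-L'}\le\eps r_*$. Every step of the block begins by cutting the current cloud at $n'+L'$, where $n'$ is the end of that step. This gives $w$ and $F^\circ$, and proves (3). The cylinders of $F^\circ$ are translates of $\Lambda_w$ by at most $\eps2^{-n'}$, so replacing $w$ by $F^\circ$ changes an error at time $n'$ by at most $\eps$.

\emph{Preparatory steps.} We first make $J$ steps of duration $L$. In a step from $n'-L$ to $n'$, we look for an extension $wv$ that is $\eps$-dense in $Q_{n'}(x)$ and has $2^{-n'}\le r_{wv}\le2^{L-n'}$. If there is one, we append $v$ to the words of $F^\circ$ and multiply the weight by $a_v$. This step is fair, and every new word is $2\eps$-dense.

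By Lemma \ref{rich}, the step fails with probability at most $e_{n'-L}(F)+\eps$. This is at most $3\eps$ after a success, and at most $1/2$ whenever there is a current record. So, unless all records have been discarded, the $J$-th step succeeds except with probability $6\eps+2^{-J}\le7\eps$. If it does not succeed, the last step does nothing and we draw the mark independently from $\mathbf q_B$.

Assume that it succeeds. Then at time $n$ all current words are $2\eps$-dense in $Q_n(x)$ and have ratio between $2^{-n}$ and $2^{L-n}$. Put $n'=n+B$, and take $\mathcal P$ and $\mathcal A_P$ from Lemma \ref{cluster} with $2^{-L}\eps$ in place of $\eps$. The last step has two options.

\emph{The plain option.} Suppose that $Q_{n'}(x)\subset S_w(P)$ for some $P\in\mathcal P$. Choose $v\in\mathcal A_P$ uniformly, append it to the words of $F^\circ$, and multiply the weight by $\sum_{\mathcal A_P}a_v$. The intervals $S_w(P)$ have length at least $2^{L'-n'}$, and $S_w^{-1}(x)$ has density at most $2^L$. Hence this option is available except with probability $O(\eps)$, and the expected error of its record is $O(\eps)$.

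\emph{The storing option.} The set $\Lambda_w$ meets the open middle third of $Q_n(x)$. So we can fix $v_0$ with $r_*2^{-n}/3\le r_{wv_0}\le2^{-n}/3$ and $S_{wv_0}([0,1])\subset Q_n(x)$. Suppose that $Q_{n'}(x)\subset S_{wv_0}(P)$ for some $P\in\mathcal P$. Choose one of the trees of $\mathcal A_P$ with probability proportional to its size, and let $R$ be its signature. Partition it into trees with signature
\[
R'=\{j\in R:\ n+j\in\ell\N,\ m(n+j)<m\},
\]
and choose one piece $\mathcal T$ uniformly. Let $F'=\{w'v_0v:\ w'\in F^\circ,\ v\in\mathcal T\}$, and multiply the weight by $a_{v_0}\sum_{\mathcal A_P}a_v$.

To see that $F'$ is a cloud, label the points of $\mathcal T$ as $z(\tau)$, $\tau\in\{0,1\}^{R'}$, following its successive splittings. Telescoping gives
\[
z(\tau)=z(0)+\sum_{j\in R'}\tau_j\big(z(\tau_{<j},1,0,\dots,0)-z(\tau_{<j},0,0,\dots,0)\big).
\]
After multiplication by $r_{wv_0}$, the $j$-th difference has the size required for scale $n+j$. A uniform word of the random piece $\mathcal T$ is uniform in $\mathcal A_P$, so the expected error is again $O(\eps)$. In both options the new words have ratio at least $2^{-n'}$, and the gain is at least $(\lambda_0-\eps)B$.

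\emph{The choice between them.} Let $\mathbf q^\circ(R)$ be the sum, over $P\in\mathcal P$, of $|P|$ times the proportion of $\mathcal A_P$ lying in trees with signature $R$. The total mass of $\mathbf q^\circ$ is between $|\Lambda|/2$ and $1$. Put $\mathbf q_B(R)=r_*\mathbf q^\circ(R)/6$ for $R\ne\emptyset$, and give the remaining mass to $\emptyset$. Then $\E\#R\ge c_*B$ with $c_*=r_*\eta|\Lambda|/12$.

At least half of each $S_{wv_0}(P)$ is covered by intervals of $\mathcal D_{n'}$ contained in it. So, given the past and $w$, the storing option is available with signature $R$ with probability at least $\mathbf q_B(R)$. Accept it by an extra coin toss, whose bias depends on $R$, so that this probability becomes exactly $\mathbf q_B(R)$. The mark is then $R$. In all other cases the mark is $\emptyset$, and we use the plain option if it is available. This proves (2).

By \eqref{Gamma}, each option contributes at most $W\Gamma(F,x)$ to the conditional expectation of $W'\Gamma(F',x)$, so the step is fair. The expected error of the new record is at most the sum of the two bounds above, and \eqref{doob} gives (1).
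\end{proof}

\subsection{The timetable}
We will choose an integer $k$, then $\eps$, and then lengths $B_0\ll B_1\ll\dots\ll B_k$. For $i=1,\dots,k$ and $n\in\Z$, independently with probability $1/B_i$, we \emph{propose} the interval $[n-D,n+B_i]$ at level $i$. A proposal of level $i$ is \emph{accepted} if it meets no other proposal of level at least $i$. A scale $s\in\ell\Z$ is \emph{free} if $[s-L',s]$ meets no proposal. Freeness excludes at most $2B_i$ values of $n$ at level $i$, so its probability $\phi$ satisfies
\begin{equation}\label{phi}
\phi\ge16^{-k}.
\end{equation}
Give each proposal of level $i$ an independent mark $R$ with law $\mathbf q_{B_i}$. It \emph{supplies} the scales in $n+R$.

\begin{lemma}\label{supply}
There is $k$, independent of $\eps$, with the following property. If the $B_i$ grow fast enough, then conditionally on being free, a scale is supplied by at least $m$ accepted proposals with probability at least $1-\zeta$.
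\end{lemma}

\begin{proof}
Fix $s$ and $i$, and let $X_i$ be the number of proposals of level $i$ that supply $s$. It is a sum of independent indicators with mean $\E\#R/B_i\in[c_*,1]$, so $\E X_i^2\le2$. All these proposals end before $s-L'$.

Let $X_i'$ count those among them that meet no other proposal of level $i$, and set $X_i'=0$ if some proposal of level $i$ meets $[s-L',s]$. These conditions exclude at most $6B_i$ other values of $n$, so $\E X_i'\ge4^{-6}c_*$. By the second moment inequality, $\P(X_i'\ge1)\ge c':=4^{-12}c_*^2/2$.

Conditionally on $s$ being free, the levels remain independent, and each event $\{X_i'\ge1\}$ has probability at least $c'$. Choose $k$ so that a binomial variable with parameters $k$ and $c'$ is less than $m$ with probability at most $\zeta/2$.

The proposals of level $i$ that supply $s$ lie in $[s-H_i,s]$, where $H_i$ does not depend on $B_{i+1},\dots,B_k$. Given that $s$ is free, a proposal of level $j>i$ meets this interval with probability at most $H_i/B_j$. We choose the lengths successively so that these bounds add up to at most $\zeta/2$.
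\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
Fix $k$ as in Lemma \ref{supply}, and let $\eps$ be small. Start the process at a time $n_0$, with $x$ uniform in an interval of $\mathcal D_{n_0}$ in which the empty word is $\eps$-dense. By \eqref{doob}, the initial record is permanent except with probability $O(\eps)$.

We make the following steps, as far as they fit in $[n_0,T]$:
\begin{itemize}
\item a block on each accepted proposal;
\item as many disjoint blocks of duration $D+B_0$ as fit in the rest of the union of the proposals;
\item an averaging step on $[s-\ell,s]$ for each free $s$.
\end{itemize}
We take $B_0\ge(D+L')/\eps$ and $B_1\ge kB_0/\eps$. The unused time is $O(B_0)$ per proposal, apart from end effects. Hence, for large $T$, the expected total of the lengths $B$ of the blocks is at least $(1-\phi-O(\eps))T$, and
\begin{equation}\label{nu}
\E\nu\le(\phi/\ell+O(\eps))T .
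\end{equation}
By Lemma \ref{block}(1), the permanent records created by blocks have expected total gain at least
\begin{equation}\label{g1}
\big(\lambda_0(1-\phi)-O(\eps)\big)T .
\end{equation}

Given the timetable, the marks produced by the blocks are independent and have the laws $\mathbf q_{B_i}$, by Lemma \ref{block}(2). So Lemma \ref{supply} applies to them. Suppose that a free scale $s$ is supplied by $m$ accepted blocks whose last steps created permanent records. The record that is current at time $s-\ell$ descends from all of them. Since $s$ is free, no coordinate of scale $s$ has been removed. Hence this record has $m(s)=m$.

An accepted block of level $i$ supplies at most $B_i$ scales, and its last step fails to create a permanent record with probability $O(\eps)$. The accepted blocks are disjoint, so such failures affect $O(\eps)T$ scales in expectation. Therefore the expected number of averaging steps that begin with $m(s)=m$ is at least $((1-\zeta)\phi/\ell-O(\eps))T$. By Lemma \ref{steer} and \eqref{zeta}, their permanent records have expected total gain at least
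\begin{equation}\label{g2}
\big((\lambda_0+g/3)\phi-O(\eps)\big)T .
\end{equation}

Insert \eqref{nu}, \eqref{g1} and \eqref{g2} into Lemma \ref{budget}, and let $T\to\infty$. Since $(\log3)/\ell\le g/6$, we obtain $g\phi/6\le O(\eps)$. As $k$ does not depend on $\eps$, this contradicts \eqref{phi} for small $\eps$. So the conditions of the theorem imply $\lambda(\p)>0$, and Theorem \ref{main} gives the equivalence.

The formula for $\lambda(\mathbf 1)$ follows from $\lambda(p\mathbf 1)=\lambda(\mathbf 1)+\log p$, together with $0\le\lambda(\mathbf 1)\le\log\sum_ir_i$.
\end{proof}

\appendix
\section{Trees in sets with small sumsets}

Here we prove Proposition \ref{trees}. The proofs in \cite{KK,OAI} use a small sumset to find variance, or pairs of points, at many scales. We need all branches to split at the same scales. To get this we combine their idea with the signature counting of Pach, Solymosi and Tardos \cite{PST}. We also use the metric Ramsey theorem of Bartal, Linial, Mendel and Naor, with the distances rounded to powers of $2$.

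\begin{fact}[\cite{BLMN}]\label{BLMN}
There is an absolute integer $C_0\ge2$ such that every finite set $X\subset\R$ has a subset $X'$ with $\#X'\ge(\#X)^{1/2}$ carrying an ultrametric $\varrho$, whose non-zero values are powers of $2$, with
\[
\varrho(x,y)/C_0\le|x-y|\le\varrho(x,y)\qquad(x,y\in X').
\]
\end{fact}

Let $\operatorname{Sig}(X)$ be the set of signatures of the trees contained in $X$.

\begin{lemma}\label{many}
With $b=C_0+1$, every non-empty finite $X\subset\R$ satisfies $\#\operatorname{Sig}(X)\ge(\#X)^{1/(2b)}$.
\end{lemma}

\begin{proof}
For non-empty $Y\subset X'$, let $\mathcal R(Y)$ be the set of signatures of those trees in $Y$ for which the two halves of each splitting at level $s$ are at $\varrho$-distance exactly $2^{-s}$. We show by induction that $\#\mathcal R(Y)\ge(\#Y)^{1/b}$. This is clear for a singleton.

Let $Y$ have $\varrho$-diameter $2^{-s}$. The classes of the relation $\varrho<2^{-s}$ are $2^{-s}/C_0$-separated in an interval of length $2^{-s}$, so there are at most $b$ of them. Let $Y_1,Y_2$ be the two largest, of sizes $n_1\ge n_2$. Then $\mathcal R(Y)$ contains $\mathcal R(Y_1)\cup\mathcal R(Y_2)$, whose members omit $s$. It also contains $\{s\}\cup R$ for every $R\in\mathcal R(Y_1)\cap\mathcal R(Y_2)$. Hence
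\[
\#\mathcal R(Y)\ge\#\mathcal R(Y_1)+\#\mathcal R(Y_2)\ge n_1^{1/b}\Big(1+\frac{n_2}{n_1}\Big)\ge\big(n_1+(b-1)n_2\big)^{1/b}\ge(\#Y)^{1/b}.\qedhere
\]
\end{proof}

\begin{lemma}\label{union}
Let $R_1,\dots,R_N\in\operatorname{Sig}(X)$, and let $NX$ denote the $N$-fold sumset of $X$. Then
\[
\#(R_1\cup\dots\cup R_N)\le\lceil\log_2(NC_0)\rceil\,\log_2\#(NX).
\]
\end{lemma}

\begin{proof}
Put $h=\lceil\log_2(NC_0)\rceil$, and let $R'$ be the largest part of the union that lies in one residue class modulo $h$. Partition $R'$ into sets $R_i'\subset R_i$, and take trees $X_i\subset X$ with signatures $R_i'$.

Consider two different elements of $X_1\times\dots\times X_N$, and let $s$ be the least level at which they split in some coordinate. That coordinate differs by at least $2^{-s}/C_0$, while every other coordinate differs by at most $2^{-s-h}$. So their sums are different, and $\#(NX)\ge2^{\#R'}$.
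\end{proof}

\begin{proof}[Proof of Proposition \ref{trees}]
Cut the words into consecutive pieces of length $h$, the last one possibly shorter, and classify them by the sequence of the types of the pieces. This device comes from \cite{GSSY} and is also used in \cite{OAI}. There are at most $(h+1)^{M\lceil\kappa B/h\rceil}$ classes. This is at most $e^{\alpha B/2}$ for a suitable $h=h(\alpha)$ and large $B$.

Let $X$ be the set of points $S_v(0)$ of the largest class, so that $\#X\ge e^{\alpha B/2}$. In this class $S_v(0)=\sum_j\rho_jS_{v_j}(0)$, where the $v_j$ are the pieces of $v$ and the signed ratios $\rho_j$ do not depend on $v$. A sum of $N$ such points is determined by how often each possible piece occurs in each position. Therefore $\#(NX)\le(N+1)^{M^h\lceil\kappa B/h\rceil}$. By Lemma \ref{union}, any $2^i$ signatures have a union of size at most $C(i+1)^2B$, where $C$ does not depend on $i$ or $B$.

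Suppose that all signatures have fewer than $2\eta B$ elements. Let $R$ be uniform in $\operatorname{Sig}(X)$, and put $q_s=\P(s\in R)$, so that $\sum_sq_s\le2\eta B$. If $q_s\ge2^{-i}$, then the union of $2^i$ independent copies of $R$ contains $s$ with probability at least $1/2$. Hence
\[
\#\{s:\ q_s\ge2^{-i}\}\le2C(i+1)^2B .
\]
Lemma \ref{many} and the subadditivity of entropy give, for every $I\in\N$,
\[
\frac{\alpha B}{4b}\le\log\#\operatorname{Sig}(X)\le\sum_sq_s\log\frac e{q_s}\le2\eta B\log(e2^I)+2CB\sum_{i>I}(i+1)^2\,2^{1-i}\log(e2^i).
\]
This is false if we choose first $I$ large and then $\eta$ small, both independently of $B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLMN} Y. Bartal, N. Linial, M. Mendel and A. Naor, On metric Ramsey-type phenomena, \emph{Ann. of Math.} 162 (2005), 643--709.

\bibitem{FS} D.-J. Feng and N. Sidorov, Growth rate for beta-expansions, \emph{Monatsh. Math.} 162 (2011), 41--60.

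\bibitem{GSSY} D. Galicer, S. Saglietti, P. Shmerkin and A. Yavicoli, $L^q$ dimensions and projections of random measures, \emph{Nonlinearity} 29 (2016), 2609--2640.

\bibitem{JX} K. Jiang and L. Xi, Self-similar sets of positive Lebesgue measure and empty interior, arXiv:2612.40802.

\bibitem{KW} Y. Katznelson and B. Weiss, A simple proof of some ergodic theorems, \emph{Israel J. Math.} 42 (1982), 291--296.

\bibitem{Kem} T. Kempton, Counting beta expansions and the absolute continuity of Bernoulli convolutions, arXiv:1203.5698.

\bibitem{KK} S. Kittle and C. Kogler, The exact overlaps conjecture for self-similar measures on the real line, arXiv:2610.10511.

\bibitem{OAI} OpenAI, The entropy-rate dimension formula for self-similar measures on the line, preprint (2026), github.com/openai/math.

\bibitem{OS} V. Orgov\'anyi and K. Simon, Interior points and Lebesgue measure of overlapping Mandelbrot percolation sets, arXiv:2407.06750.

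\bibitem{OS2} V. Orgov\'anyi and K. Simon, Multitype branching processes in random environments with not strictly positive expectation matrices, arXiv:2401.12767.

\bibitem{PST} J. Pach, J. Solymosi and G. Tardos, Remarks on a Ramsey theory for trees, arXiv:1107.5301.

\bibitem{RS} M. Rams and K. Simon, Projections of fractal percolations, \emph{Ergodic Theory Dynam. Systems} 35 (2015), 530--545.

\end{thebibliography}

\end{document}
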